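# Closed polygons and polytopes of prescribed curvature: Schwartz's correspondence in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schwartz proved that the rays parallel to the edges of a strictly convex equilateral planar polygon carry an inscribed equiangular polygon, unique up to scale. He deduced an algebraic hyperbolic structure on the space of equilateral planar polygons. We extend his theorem to all non-collinear closed polygons, with arbitrary side lengths, in every dimension. In dimension three this gives an algebraic complex hyperbolic structure on spaces of spatial polygons, and Schwartz's structure is its planar locus. In the plane we determine exactly which sunbursts can replace the regular one in his theorem, and we settle the odd case of a question he raised. We also show that every centered probability measure on the sphere, not concentrated on a great subsphere, is the integral curvature of a convex body.

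## 1. Introduction

### 1.1 Previous results

An *$N$-sunburst* is a cyclic sequence of $N$ unit vectors in the plane that goes once counterclockwise around the circle, with consecutive angles in $(0,\pi)$. It is *regular* if these angles are equal, and *balanced* if the vectors sum to zero. Write $\mathbb R_+=(0,\infty)$. Sunbursts $A=(a_i)$ and $B=(u_i)$ *support adapted polygons* if there are convex polygons with vertices $p_i\in\mathbb R_+u_i$ and $q_i\in\mathbb R_+a_i$ such that
$$p_{i+1}-p_i\in\mathbb R_+a_i,\qquad q_i-q_{i-1}\in-\mathbb R_+u_i .$$
Such a pair of polygons is a periodic orbit of symplectic tiling billiards.

**Theorem (Schwartz [S, Theorem 1.1]).** *If $A$ is regular and $B$ is balanced, there is exactly one rotation $B'$ of $B$ for which $(A,B')$ supports adapted polygons.*

This gives a bijection between similarity classes of strictly convex equilateral $N$-gons and strictly convex equiangular $N$-gons. The latter form the interior of a polytope in $\mathbb H^{N-3}$ [BG, T]. Schwartz shows that his bijection preserves algebraic points in both directions [S, Theorem 1.2].

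At the end of [S, §3] he asks whether it is enough for both sunbursts to be balanced. (The remark prints "regular", but its context shows that "balanced" is meant.) He gives counterexamples for even $N$ and leaves odd $N$ open. The later work of Daly and Lander [DL] treats a different class of tilings.

Transcendental correspondences were known in greater generality. Kapovich and Millson [KM1] treat planar polygons with arbitrary side lengths using the Riemann map. Polygons in $\mathbb R^3$ correspond to weighted configurations on $\mathbb{CP}^1$ [Kl, KM2], and these carry the complex hyperbolic structures of Deligne–Mostow and Thurston [DM, T]; see also [F].

That spatial identification does not preserve algebraic points. For equilateral quadrilaterals it is the modular function $\lambda$. By Schneider's theorem, $\tau$ and $\lambda(\tau)$ are both algebraic only when $\tau$ is imaginary quadratic. To my knowledge, an algebraic correspondence has been available only for planar equilateral polygons.

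### 1.2 The main theorem

Let $d\ge2$, and let $\sigma$ be the uniform probability measure on $S=S^{d-1}$. For $E\subset S$ put
$$E^\circ=\{v\in S:\langle v,e\rangle\le0\text{ for all }e\in E\}.$$
A *weight vector* is a vector $r\in(0,\frac12)^N$ with $\sum r_i=1$. We write $r(I)=\sum_{i\in I}r_i$.

A tuple $u\in S^N$ is *$r$-balanced* if $\sum r_iu_i=0$. Let $\mathcal L_d(r)$ be the space of $r$-balanced tuples whose span has dimension at least two. This is the space of non-collinear closed polygons in $\mathbb R^d$ with side lengths $r_i$, modulo translation. Self-intersections and repeated directions are allowed.

Let $K$ be a nonempty compact convex set. For almost every $v\in S$, the function $\langle v,\cdot\rangle$ has a unique maximizer on $K$. The *curvature measure* $\omega_K$ is the distribution of this maximizer when $v$ has law $\sigma$. For $x\in K$,
$$\omega_K(\{x\})=\sigma(E_x^\circ),\qquad E_x=\Big\{\tfrac{y-x}{|y-x|}:y\in K\setminus\{x\}\Big\}.\tag{1}$$

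For $p\in(\mathbb R^d)^N$, write $\omega_p$ for the curvature measure of its convex hull. Call $p$ a *$\kappa$-polytope*, for a weight vector $\kappa$, if its points are not collinear and
$$\omega_p=\sum_i\kappa_i\delta_{p_i}.$$
Thus every $p_i$ is a vertex, and its normalized exterior angle is the total weight of the labels placed there. For $d=2$ and distinct points, this is a convex polygon with exterior angles $2\pi\kappa_i$.

Let $\mathcal P_d(\kappa)$ be the space of $\kappa$-polytopes modulo translations and positive dilations. We say that $p$ is *inscribed in $u$* if $p_i\in\mathbb R_+u_i$ for all $i$.

A pair $(r,\kappa)$ of weight vectors is *admissible* if, for every nonempty set $I$ of indices,
$$\kappa(I)<\tfrac12\ \Rightarrow\ r(I)<(1-r(I))\sin\pi\kappa(I),\qquad \kappa(I)=\tfrac12\ \Rightarrow\ r(I)=\tfrac12 .\tag{2}$$
The pair $(r,r)$ is always admissible, because
$$(1-t)\sin\pi t\ge 2t(1-t)>t\qquad(0<t<\tfrac12).\tag{3}$$

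Every $r$ also has an admissible partner $\kappa$ with rational entries. Indeed, consider the equations $\sum\kappa_i=1$ and $\kappa(I)=\frac12$, for those $I$ with $r(I)=\frac12$. They define a rational affine space through $r$, and (2) holds at all of its points near $r$.

**Theorem A.** *Let $d\ge2$ and let $(r,\kappa)$ be admissible, for example $\kappa=r$. Every $u\in\mathcal L_d(r)$ has an inscribed $\kappa$-polytope, unique up to dilation. The resulting map*
$$\Phi:\mathcal L_d(r)\longrightarrow\mathcal P_d(\kappa)$$
*is an $O(d)$-equivariant homeomorphism. Its inverse sends $p$ to the directions of the $p_i$ as seen from the minimizer of $x\mapsto\sum r_i|x-p_i|$.*

Schwartz's theorem is the case where $d=2$, $r_i=\kappa_i=1/N$, and the directions are distinct and cyclically ordered; see Lemma 4.

### 1.3 Three further results

The first is the exact form of the sunburst theorem. For a sunburst $A$, let $\alpha_i$ be the angle from $a_{i-1}$ to $a_i$. Call $A$ *$r$-universal* if every $r$-balanced sunburst $B$ has a rotation $B'$ such that $(A,B')$ supports adapted polygons. This rotation is automatically unique. An *interval* is a nonempty proper set of cyclically consecutive indices.

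**Theorem B.** *Let $N\ge4$. A sunburst $A$ is $r$-universal if and only if both of the following hold.*

1. *$\alpha(I)\ge\pi$ for every interval $I$ with $r(I)\ge\frac12$.*
2. *For every partition of the indices into three intervals $I,J_1,J_2$, each of $r$-weight less than $\frac12$, we have $\alpha(I)\ge\theta$. Here $\theta$ is the angle opposite the side $r(I)$ in the triangle with sides $r(I),r(J_1),r(J_2)$.*

*In particular, for every odd $N\ge5$ there are balanced $N$-sunbursts $A,B$ such that no rotation of $B$ gives adapted polygons.*

Next let $M(r)=\mathcal L_3(r)/SO(3)$ be the moduli space of spatial polygons. Let $\mathcal T(\kappa)$ be Thurston's completed space of labelled flat cone spheres with curvatures $4\pi\kappa_i$. It is a complex hyperbolic cone-manifold of complex dimension $N-3$; see §5.1.

**Theorem C.** *Let $N\ge4$ and let $(r,\kappa)$ be admissible. Sending $u$ to the surface of the polyhedron $\Phi(u)$ defines a homeomorphism*
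$$\Theta:M(r)\longrightarrow\mathcal T(\kappa).$$
*Suppose moreover that $r$ is algebraic and $\kappa$ is rational. Then a point of $M(r)$ has a representative with algebraic coordinates if and only if its image has algebraic coordinates in Thurston's complex hyperbolic charts.*

So every space of spatial polygons with algebraic side lengths has an algebraic complex hyperbolic structure in Schwartz's sense.

Finally, the correspondence extends to arbitrary measures. The *integral curvature* of a convex body $K$ about an interior point $x$ is the image of $\omega_K$ under $y\mapsto(y-x)/|y-x|$. Alexandrov [A1] characterized integral curvatures by a family of inequalities. These are known to hold for even measures not concentrated on a great subsphere [HLYZ]. We show that it suffices for the measure to be *centered*, meaning $\int v\,d\mu(v)=0$.

**Theorem D.** *Every centered Borel probability measure on $S$ that is not concentrated on a great subsphere is the integral curvature about $0$ of a convex body, unique up to dilation. Conversely, every convex body has exactly one interior point about which its integral curvature is centered.*

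**Sources of the method.** The starting point is that Schwartz's problem is the planar case of Alexandrov's problem of prescribing curvatures on given rays. We verify Alexandrov's inequalities using an inradius theorem of Bezdek and Schneider [BS]. The same estimate shows that the inverse map is defined everywhere. The inequality $(1-t)\sin\pi t>t$ and the use of a balance point for the inverse both come from [S].

## 2. Alexandrov's criterion

For $u\in S^N$ and a nonempty proper set $I$ of indices, put
$$s_u(I)=\sigma\big(\{u_j:j\notin I\}^\circ\big).$$
By dominated convergence, $s_u(I)$ is continuous in $u$.

The next result is due to Alexandrov [A1; A2, Ch. 9]. We include a proof because we allow repeated directions and lower-dimensional polytopes. The existence part follows the variational approach of Oliker [O].

**Proposition 1.** *Let $r,\kappa$ be any weight vectors and let $u\in\mathcal L_d(r)$. A $\kappa$-polytope inscribed in $u$ exists if and only if*
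$$s_u(I)<\kappa(I)\quad\text{for all nonempty proper }I.\tag{4}$$
*It is unique up to dilation.*

*Proof.* Project a uniform random unit vector to the span of $u$. The direction of the projection is again uniform, so we may assume that $u$ spans $\mathbb R^d$. Since $u$ is balanced, $0$ is interior to the convex hull of every inscribed tuple $p$. Hence
$$h_p(v):=\max_i\langle v,p_i\rangle>0\qquad(v\in S).$$
Define
$$U_p(I)=\Big\{v:\max_{i\in I}\langle v,p_i\rangle>\max_{j\notin I}\langle v,p_j\rangle\Big\},$$
and let $C_p(I)$ be the same set with $\ge$ in place of $>$. We use the following consequence of the connectedness of $S$:

$(*)$ If $C$ is closed, nonempty and not all of $S$, and $U\supset C$ is open, then $\sigma(U)>\sigma(C)$.

*Necessity.* Let $p$ be an inscribed $\kappa$-polytope. Since $h_p>0$, the closed set $C=\{u_j:j\notin I\}^\circ$ lies in $U_p(I)$. For $v\in U_p(I)$, every maximizing vertex carries only labels from $I$. Thus $\sigma(U_p(I))\le\kappa(I)$. Now (4) follows from $(*)$, or trivially if $C$ is empty.

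A ray from an interior point contains at most one vertex. For the rest of the proof we may therefore merge equal vectors $u_i$, adding their weights, and assume that the $u_i$ are distinct.

*Existence.* For $x\in\mathbb R^N$ let $p(x)=(e^{x_i}u_i)_i$, and set
$$F(x)=\int_S\log h_{p(x)}\,d\sigma-\sum_i\kappa_ix_i .$$
This continuous function is unchanged when a constant is added to every $x_i$. By dominated convergence,
$$\frac{\partial F}{\partial x_i}=\omega_{p(x)}(\{p_i(x)\})-\kappa_i .$$
It therefore suffices to show that $F$ attains a minimum.

Normalize $\min x_i=0$. Put $T=\max x_i$ and $I_t=\{i:x_i\le t\}$. Let $g(v)=\max\{x_j:\langle v,u_j\rangle>0\}$. Then
$$\log h_{p(x)}(v)\ge g(v)+\sum_j\log|\langle v,u_j\rangle|.$$
The last sum has a finite integral $-c$, independent of $x$. Moreover,
$$\int_S g\,d\sigma=\int_0^T(1-s_u(I_t))\,dt,\qquad \sum_i\kappa_ix_i=\int_0^T(1-\kappa(I_t))\,dt .$$
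Hence $F(x)\ge\eta T-c$, where $\eta=\min_I(\kappa(I)-s_u(I))>0$. So the minimum is attained.

*Uniqueness.* Suppose $p,p'$ are solutions that are not proportional. Rescale so that $p'_i=c_ip_i$, where $c_i=1$ on a nonempty proper set $I$ and $0<c_j<1$ for $j\notin I$. Since $h_p>0$, we have $C_p(I)\subset U_{p'}(I)$. Both sets have measure $\kappa(I)\in(0,1)$, which contradicts $(*)$. ∎

## 3. Proof of Theorem A

We use the following theorem of Bezdek and Schneider [BS, Theorem 2].

> If $C\subset S$ is closed and spherically convex, has nonempty interior, and lies in a closed hemisphere, then its spherical inradius is at least $\pi\sigma(C)$.

They state it for $d\ge3$. For $d=2$ it is immediate, since $C$ is an arc.

**Lemma 2.** *Let $E\subset S$ be nonempty, with $s=\sigma(E^\circ)>0$. Then $s\le\frac12$, and there is $w\in S$ such that $\langle w,e\rangle\ge\sin\pi s$ for all $e\in E$.*

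*Proof.* For every $e\in E$, the set $E^\circ$ lies in the closed hemisphere centered at $-e$. In particular $s\le\frac12$. By the quoted theorem, $E^\circ$ contains a cap of radius $\pi s$, whose center we call $-w$. This cap lies in each of those hemispheres, so the angle between $w$ and $e$ is at most $\pi/2-\pi s$. ∎

**Lemma 3.** *Let $(r,\kappa)$ be admissible and let $I$ be nonempty and proper. Let $e_j$, $j\notin I$, be unit vectors with $\sigma(\{e_j:j\notin I\}^\circ)\ge\kappa(I)$. Then either*
$$\Big|\sum_{j\notin I}r_je_j\Big|>r(I),$$
*or all the $e_j$ are equal and $r(I)=\frac12$.*

*Proof.* By Lemma 2, $\kappa(I)\le\frac12$, and some $w\in S$ satisfies $\langle w,e_j\rangle\ge\sin\pi\kappa(I)$ for all $j\notin I$. If $\kappa(I)<\frac12$, then (2) gives
$$\Big\langle w,\sum_{j\notin I}r_je_j\Big\rangle\ge(1-r(I))\sin\pi\kappa(I)>r(I).$$
If $\kappa(I)=\frac12$, then every $e_j$ equals $w$, and (2) gives $r(I)=\frac12$. ∎

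**Step 1: the map $\Phi$ is defined.** Let $u\in\mathcal L_d(r)$, and suppose $s_u(I)\ge\kappa(I)$ for some $I$. Since $u$ is balanced,
$$\Big|\sum_{j\notin I}r_ju_j\Big|=\Big|\sum_{i\in I}r_iu_i\Big|\le r(I).$$
By Lemma 3, all $u_j$ with $j\notin I$ equal one vector $w$, and $r(I)=\frac12$. Balance then forces $u_i=-w$ for all $i\in I$. So $u$ is collinear, a contradiction.

Thus (4) holds, and Proposition 1 defines $\Phi$. Uniqueness gives $O(d)$-equivariance.

**Step 2: the inverse.** Let $p$ be a $\kappa$-polytope. The function $f(x)=\sum r_i|x-p_i|$ is proper. It is strictly convex because the $p_i$ are not collinear. Let $x$ be its unique minimizer.

Suppose that $I=\{i:p_i=x\}$ is nonempty. For $j\notin I$ put $e_j=(p_j-x)/|p_j-x|$. By (1),
$$\sigma(\{e_j:j\notin I\}^\circ)=\omega_p(\{x\})=\kappa(I).$$
The $e_j$ are not all equal. By Lemma 3, the vector $R=\sum_{j\notin I}r_je_j$ has length greater than $r(I)$. The one-sided derivative of $f$ at $x$ in the direction $R/|R|$ is then $r(I)-|R|<0$, a contradiction.

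So $x$ differs from every $p_i$. The equation $\nabla f(x)=0$ says that
$$\Psi(p):=\Big(\frac{p_i-x}{|p_i-x|}\Big)_i$$
belongs to $\mathcal L_d(r)$. The map $\Psi$ is invariant under translations and dilations.

The translate $p-x$ is inscribed in $\Psi(p)$, so $\Phi\Psi$ is the identity. Conversely, if $p$ is inscribed in an $r$-balanced $u$, then $\nabla f(0)=0$. Hence $x=0$, and $\Psi\Phi$ is the identity.

**Step 3: continuity.** The minimizer $x$ lies in the convex hull of $p$, and limits of minimizers are minimizers. By uniqueness, $x$ depends continuously on $p$. So $\Psi$ is continuous.

For $\Phi$, first note that $\omega_p$ is weakly continuous on all of $(\mathbb R^d)^N$. Indeed, if $p^n\to p$, the maximizers of $\langle v,\cdot\rangle$ converge for almost every $v$.

Now let $u^n\to u$ in $\mathcal L_d(r)$. Let $p^n_i=\rho_i^nu_i^n$ be the inscribed $\kappa$-polytopes, normalized by $\max_i\rho^n_i=1$. Let $\rho$ be any subsequential limit of $\rho^n$, and put $p_i=\rho_iu_i$. Then $\omega_p=\sum\kappa_i\delta_{p_i}$.

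The set $I=\{i:\rho_i=0\}$ is proper. If it were nonempty, (1) would give
$$\kappa(I)=\omega_p(\{0\})=s_u(I),$$
contrary to Step 1. So $p$ is the unique normalized $\kappa$-polytope inscribed in $u$. Hence $\Phi$ is continuous, and Theorem A is proved. ∎

**Remark.** The bound in (2) is sharp in the following sense. Suppose $r(I)<\frac12$ and the complement of $I$ splits into two sets of equal $r$-weight. Then $\mathcal L_d(r)$ contains an isosceles triangle $u$ whose base consists of the edges in $I$. It satisfies $\sin\pi s_u(I)=r(I)/(1-r(I))$. By Proposition 1, the first implication in (2) is therefore necessary for this $I$, in every dimension.

## 4. Proof of Theorem B

Put $\kappa_i=\alpha_i/2\pi$.

**Lemma 4.** *Let $B=(u_i)$ be an $r$-balanced sunburst. There is a rotation $B'$ of $B$ such that $(A,B')$ supports adapted polygons if and only if (4) holds. The rotation is then unique.*

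*Proof.* An adapted polygon $(p_i)$ has exterior angles $\alpha_i$. Rotating it back gives a $\kappa$-polytope inscribed in $B$.

Conversely, a $\kappa$-polytope inscribed in $B$ is a counterclockwise convex polygon with exterior angles $\alpha_i$ and with $0$ in its interior. Exactly one rotation makes $p_{i+1}-p_i\in\mathbb R_+a_i$ for all $i$. After applying it, put
$$q_i=\frac{a_i}{\det(p_i,a_i)}\in\mathbb R_+a_i .$$
Then $\det(p_i,q_i)=\det(p_i,q_{i-1})=1$, so $q_i-q_{i-1}=c_ip_i$ for some real $c_i$. Since $0<\det(q_{i-1},q_i)=-c_i$, this edge has direction $-u_i$. These directions turn once counterclockwise, so $(q_i)$ is convex. It is the second adapted polygon.

Proposition 1 now gives both assertions. ∎

**Sufficiency.** Assume conditions 1 and 2. Suppose that an $r$-balanced sunburst $u$ has $s_u(I)\ge\kappa(I)$ for some $I$.

Let $J$ be the complement of $I$. Since $s_u(I)>0$, the shortest arc containing the $u_j$, $j\in J$, has length $\phi<\pi$, and $2\pi s_u(I)=\pi-\phi$. Enlarge $J$ to contain all indices whose vectors lie in this arc. Then $I$ and $J$ are intervals, and
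$$\alpha(I)\le\pi-\phi.\tag{5}$$
If $J=\{j\}$, then $\alpha(I)=2\pi-\alpha_j>\pi$, contradicting (5). So $|J|\ge2$ and $\phi>0$. Condition 1 now gives $r(I)<\frac12$.

Minimize $\big|\sum_{j\in J}r_je^{\mathrm it_j}\big|$ over weakly increasing sequences $(t_j)_{j\in J}$ that start at $0$ and end at $\phi$. We claim that every minimizer has all $t_j\in\{0,\phi\}$.

Suppose instead that a maximal block of equal angles lies at $t\in(0,\phi)$. Let $c$ be its weight and $w$ the sum of the other terms. Then $w\ne0$ and $\arg w\in[0,\phi]$. Moving $t$ slightly away from $\arg w$ strictly decreases $|w+ce^{\mathrm it}|$. This proves the claim.

Hence $J$ splits into two intervals $J_1,J_2$ with
$$|r(J_1)+r(J_2)e^{\mathrm i\phi}|\le\Big|\sum_{j\in J}r_ju_j\Big|=\Big|\sum_{i\in I}r_iu_i\Big|\le r(I).$$
The $u_i$ are distinct. So the first inequality is strict if $|J|\ge3$, and the last is strict if $|I|\ge2$. Since $N\ge4$, at least one is strict.

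In particular $|r(J_1)-r(J_2)|<r(I)$, so all three weights are less than $\frac12$. The angle $\theta$ in condition 2 satisfies
$$|r(J_1)+r(J_2)e^{\mathrm i(\pi-\theta)}|=r(I).$$
Therefore $\phi>\pi-\theta$. By (5), $\alpha(I)<\theta$, contradicting condition 2. So (4) holds, and Lemma 4 applies.

**Necessity.** Consider two kinds of degenerate $r$-balanced tuples.

- A *triangle* is constant on each of three intervals of weight less than $\frac12$, with the three directions in counterclockwise order.
- A *segment* takes opposite constant values on two intervals of weight $\frac12$.

Both are limits of $r$-balanced sunbursts. For a triangle, fan out each block slightly. The lengths of the three weighted block sums still form a triangle, so small rotations of the blocks restore balance. For a segment, each block has at least two elements. Fanning a block out decreases the length of its weighted sum continuously from $\frac12$. So we can make the two lengths equal and point the two sums in opposite directions.

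Let $A$ be $r$-universal. By Lemma 4 and continuity, $2\pi s_u(I)\le\alpha(I)$ for every triangle or segment $u$. For the triangle with blocks $I,J_1,J_2$ we have $2\pi s_u(I)=\theta$. This gives condition 2.

Now let $I$ be an interval with $r(I)\ge\frac12$. Extend its complement to a maximal interval $J$ with $r(J)\le\frac12$. If $r(J)=\frac12$, then $J$ is a block of a segment. Otherwise $J$, the next index, and the remaining indices are the three blocks of a triangle. In either case $u$ is constant outside $I$, so $s_u(I)=\frac12$. This gives condition 1.

**The odd case.** Let $N=2k+1\ge5$ and $r_i=1/N$. Condition 2, for blocks of sizes $1,k,k$, requires
$$\alpha_i\ge2\arcsin\frac1{2k}\quad\text{for every }i.$$
A balanced sunburst close to a triangle has an arbitrarily small sector, so it is not universal. This proves Theorem B. ∎

**Example.** Allowing cyclic relabelling does not rescue the statement. Let $N=15$, and let $A$ have sector angles $(1^\circ,1^\circ,57^\circ,4^\circ,57^\circ)$, repeated three times. It is balanced by symmetry. Let $B$ be balanced and sufficiently close to the triangle with blocks of sizes $1,7,7$.

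Since $2\arcsin(1/14)>8^\circ$, condition (4) forces the singleton block to receive a $57^\circ$ sector. One of the other two blocks then receives $181^\circ$. Its complement $I$ has $\alpha(I)=179^\circ$, whereas $2\pi s_u(I)$ is arbitrarily close to $180^\circ$. So (4) fails for every cyclic labelling.

## 5. Proof of Theorem C

### 5.1 Background

We use four standard results.

**(F1) Flat cone spheres** [DM, T, Tr; see also Ko, McM]. A point of $\mathcal T(\kappa)$ is an oriented flat cone sphere with $N$ marked points, up to orientation-preserving similarity respecting the marks. Marks may coincide. The curvature at a point with label set $I$ is $4\pi\kappa(I)<2\pi$.

Call $z\in(S^2)^N$ *stable* if every cluster of coincident points has $\kappa$-weight less than $\frac12$. Then $\mathcal T(\kappa)$ is the quotient of the space of stable tuples by $PSL_2(\mathbb C)$, and it is a topological manifold of dimension $2N-6$. The tuple $z$ corresponds to the round length element multiplied by
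$$\Lambda_z(w)=\prod_i|w-z_i|^{-2\kappa_i}.$$
The locus of distinct marks is a complex hyperbolic manifold, and $\mathcal T(\kappa)$ is its metric completion.

Thurston's charts are obtained as follows. Take a geodesic triangulation whose vertices are the cone points, cut along a spanning tree, and develop into $\mathbb C$. The edge vectors satisfy linear equations whose coefficients are generated by the numbers $e^{4\pi\mathrm i\kappa_j}$. On the solution space, area is a Hermitian form of signature $(1,N-3)$. The projective class of the edge vectors is the corresponding point of $\mathbb{CH}^{N-3}$. When marks coincide, we use the same construction on that stratum.

For rational $\kappa$, the solution space and the form are defined over $\overline{\mathbb Q}$. A point thus has *algebraic coordinates* exactly when all ratios of its edge vectors are algebraic.

**(F2) Alexandrov's realization theorem** [A2, Chs. 3–4]. Every flat cone sphere with positive curvatures is isometric to the surface of a convex polyhedron, possibly a doubly covered polygon. Every isometry between two such surfaces is induced by an isometry of $\mathbb R^3$.

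**(F3) Convergence of convex surfaces** [A3, Ch. III]. Suppose convex bodies $P_n\subset\mathbb R^3$ converge to a three-dimensional convex body $P$. If $x_n,y_n\in\partial P_n$ converge to $x,y$, then their intrinsic distances converge to the intrinsic distance between $x$ and $y$ on $\partial P$.

**(F4) Tarski–Seidenberg** [BCR]. Call a subset of $\mathbb R^m$ *definable* if it is given by a first-order formula in the ordered field $\mathbb R$ with real algebraic coefficients. Every point of a finite definable set has algebraic coordinates.

### 5.2 The homeomorphism

The angle defect at a vertex $x$ of a convex polyhedron $P$ is $4\pi\omega_P(\{x\})$. This also holds for a doubly covered polygon. By (F2), taking surfaces gives a bijection
$$\mathcal P_3(\kappa)/SO(3)\longrightarrow\mathcal T(\kappa).$$
There is no orientation ambiguity for flat polyhedra, since reflection in their plane fixes all the marks.

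Let $G$ be the inverse of this bijection. We show that $G$ is continuous. Let $z^n\to z$ be stable tuples, and let $D_n,D$ be the distance functions on $S^2$ defined by $\Lambda_{z^n},\Lambda_z$.

*The distances converge uniformly.* Let $\beta<1$ be twice the largest weight of a cluster of $z$. For large $n$,
$$\Lambda_{z^n}(w)\le C\sum_i|w-z_i^n|^{-\beta},$$
and the same bound holds for $z$. So a great-circle arc of round length $\ell\le\pi$ has length at most $C'\ell^{1-\beta}$ in all these metrics.

Fix disjoint discs of radius $\varepsilon$ about the distinct points of $z$. Outside them, $\Lambda_{z^n}/\Lambda_z\to1$ uniformly. Given a path, successively replace the part between its first and last visits to each disc by a great-circle arc. This yields
$$D_n\le(1+o(1))D+NC'(2\varepsilon)^{1-\beta},$$
and the same inequality with $D_n$ and $D$ exchanged. Hence $D_n\to D$ uniformly.

*The polyhedra converge.* Choose orientation-preserving isometries $f_n:(S^2,D_n)\to\partial P_n$ with $f_n(z_1^n)=0$. As maps from the round sphere to $\mathbb R^3$, they are uniformly Hölder. Any subsequence therefore has a further subsequence that converges uniformly, say to $f$.

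Along it, $f_n(z_i^n)\to p_i:=f(z_i)$, and $P_n\to P:=\operatorname{conv}(p)$. Since $\Lambda_{z^n}\ge\frac14$, the surface areas are bounded below, so $\dim P\ge2$. By weak continuity of curvature, $p$ is a $\kappa$-polytope. We must show that it represents $G(z)$.

If $\dim P=3$, then (F3) shows that $f$ is an isometry from $(S^2,D)$ onto $\partial P$. Like the $f_n$, it has degree $+1$ about an interior point of $P$. So it preserves orientation.

If $\dim P=2$, let $Q_n$ be the projection of $P_n$ to the plane of $P$. Let $\varepsilon_n\to0$ bound the distance of the points of $P_n$ from that plane. Project the upper and lower surfaces of $P_n$ to the two sheets of the double of $Q_n$.

This projection does not increase distances. It decreases them by at most $O(\varepsilon_n)$, because a shortest path in the double consists of at most two segments, and each lifts to a convex plane curve of height at most $2\varepsilon_n$.

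The distance between points $x,y$ of the double is $|x-y|$ if they lie on the same sheet. On opposite sheets it is
$$\min_{b\in\partial Q_n}\big(|x-b|+|b-y|\big).$$
So these doubles converge, with their marks, to the double of $P$. By uniqueness of marked Gromov–Hausdorff limits, $(S^2,D,z)$ is isometric to the marked double of $P$. Exchanging the sheets if necessary makes this isometry preserve orientation.

Thus $G$ is continuous. By Theorem A, $\Theta^{-1}:\mathcal T(\kappa)\to M(r)$ is a continuous bijection.

The map $u\mapsto\sum r_iu_i$ is a submersion at non-collinear tuples, and $SO(3)$ acts freely on these tuples. So $M(r)$ is also a manifold of dimension $2N-6$. By invariance of domain, $\Theta$ is a homeomorphism.

### 5.3 Algebraic points

Assume that $r$ is algebraic and $\kappa$ is rational.

**Lemma 5.** *A point of $\mathcal T(\kappa)$ has algebraic coordinates if and only if, after scaling, it has a geodesic triangulation with algebraic edge lengths. With that scaling, every geodesic segment between cone points has algebraic length.*

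*Proof.* If the ratios of the edge vectors are algebraic, so are the ratios of their lengths.

Conversely, lay out triangles with algebraic side lengths one after another, starting with an edge from $0$ along the real axis. All the vertices obtained are algebraic. Applying this to the cut surface gives algebraic edge vectors. Applying it to the chain of triangles crossed by a geodesic segment gives the last assertion. That assertion also shows that the condition does not depend on the triangulation. ∎

**Lemma 6.** *The set of $\kappa$-polytopes in $(\mathbb R^3)^N$ is definable.*

*Proof.* There are finitely many labelled combinatorial types, including flat types and types with coincident labels. Each type is definable.

Fix a type in which every $p_i$ is a vertex. At a vertex with label set $I$, let $\gamma_1,\dots,\gamma_m\in(0,\pi)$ be the face angles. For a flat polygon, count both faces. Each $e^{\mathrm i\gamma_l}$ is a definable function of $p$.

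The defect $2\pi-\sum\gamma_l$ lies in $(0,2\pi)$. So it equals $4\pi\kappa(I)$ exactly when
$$\kappa(I)<\tfrac12\quad\text{and}\quad\prod_le^{\mathrm i\gamma_l}=e^{-4\pi\mathrm i\kappa(I)}.$$
The number on the right is a root of unity. ∎

Suppose $u$ is algebraic. By Theorem A and Lemma 6, the inscribed $\kappa$-polytope with $\sum|p_i|=1$ is the only point of a definable set. It is algebraic by (F4). Triangulating its faces and applying Lemma 5 shows that $\Theta(u)$ is algebraic.

Conversely, suppose $\Theta(u)$ is algebraic. By Lemma 5, we can scale $P=\Phi(u)$ so that all distances between vertices of a common face are algebraic. Consider the labelled convex polyhedra with the same combinatorial type as $P$ and the same values of these distances. They form a definable set, and by (F2) they are all congruent to $P$.

Choose three non-collinear vertices. Require them to lie, respectively, at $0$, on the positive $x$-axis, and in the upper half of the $xy$-plane. At most two tuples remain. By (F4), the class of $P$ has an algebraic representative $p$.

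Since $r$ is algebraic, the unique minimizer of $\sum r_i|x-p_i|$ is definable, hence algebraic. So $\Psi(p)$ is an algebraic representative of the class of $u$. This proves Theorem C. ∎

### 5.4 Equilateral polygons

Take $r_i=\kappa_i=1/N$. Then $\Theta$ commutes with all relabellings. On strictly convex planar polygons it is Schwartz's map followed by doubling. On other planar polygons it therefore agrees with the extension he builds from permutations in [S, §5.3].

For $N=5,6,8$, the angle $2\pi-8\pi/N$ divides $2\pi$. By [T, Theorem 0.2], $\mathcal T(\kappa)$ is then a finite-volume complex hyperbolic orbifold. So spatial equilateral pentagons, hexagons and octagons are identified with ball quotients of complex dimensions $2$, $3$ and $5$, by maps that preserve algebraic points in both directions. These orbifolds are classical; the algebraic identification is what is new. The first two cases are the spatial counterparts of [S, Theorems 1.3 and 1.4].

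## 6. Proof of Theorem D

We use Alexandrov's theorem [A1], as stated in [Be, Theorem 1.1].

> Let $\mu$ be a Borel probability measure on $S$ such that $\sigma(E^\circ)<1-\mu(E)$ for every nonempty spherically convex $E\ne S$. Then $\mu$ is the integral curvature about $0$ of a convex body containing $0$ in its interior, unique up to dilation.

Let $\mu$ be centered and not concentrated on a great subsphere. Then $\mu$ is not concentrated on any closed hemisphere.

Every $E$ as above lies in a closed hemisphere, and we may replace it by its closure. Put $t=1-\mu(E)>0$ and $s=\sigma(E^\circ)$. Suppose $s\ge t$. With $w$ from Lemma 2,
$$0=\int\langle w,v\rangle\,d\mu(v)\ge(1-t)\sin\pi s-t\ge(1-s)\sin\pi s-s .$$
By (3), $s=\frac12$. Then $E=\{w\}$ and equality holds throughout, so $\mu$ is concentrated on $\{w,-w\}$. This contradiction proves the first assertion.

Now let $K$ be a convex body. We first check that $\omega_K$ is not concentrated on a hyperplane $\{\langle n,\cdot\rangle=c\}$. After a change of sign we may assume $\max_K\langle n,\cdot\rangle>c$. Then the maximizers for all $v$ near $n$ lie off that hyperplane.

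It follows that $f(x)=\int|x-y|\,d\omega_K(y)$ is strictly convex. It is also proper. Let $x$ be its minimizer, and put
$$s=\omega_K(\{x\}),\qquad R=\int_{y\ne x}\frac{y-x}{|y-x|}\,d\omega_K(y).$$
The one-sided derivatives of $f$ at $x$ are nonnegative, so $|R|\le s$.

Suppose $s>0$. Since $E_x$ has more than one point, (1) and Lemma 2 give $s<\frac12$. Lemma 2 and (3) then give
$$|R|\ge(1-s)\sin\pi s>s,$$
a contradiction. Hence $s=0$ and $R=0$.

If $x$ were not interior to $K$, then $K$ would lie on one side of a hyperplane through $x$. The equation $R=0$ would force $\omega_K$ to be concentrated on that hyperplane, which is impossible. So $x$ is interior, and the integral curvature about $x$ is centered.

Any interior point with this property is a critical point of $f$, and therefore equals $x$. ∎

By Minkowski's theorem, the measures in Theorem D are exactly the normalized surface area measures of convex bodies. We thus obtain an $O(d)$-equivariant bijection of the set of convex bodies, modulo translation and dilation, onto itself. It takes polytopes with $N$ facets of equal area to polytopes with $N$ vertices of equal curvature. For $d=2$, this restriction is Schwartz's correspondence, up to a quarter turn.
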